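# Associated varieties and complexity of highest weight modules over the general linear Lie superalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the theorem of Duflo and Serganova on associated varieties of finite-dimensional simple $\mathfrak{gl}(m|n)$-modules to all simple highest weight modules. Up to conjugation, the variety consists of the self-commuting odd elements whose rank is at most the atypicality. For the proof, we compute the variety on a Harish-Chandra bimodule and follow it along inclusions of annihilator ideals. We then prove the conjecture of Coulembier and Serganova on complexity in the category $\mathcal O$: a Verma module of atypicality $k$ has complexity $k$, and its simple quotient has complexity $2k$.

## 1. Introduction

**1.1.** In 1994, Kac and Wakimoto [KW] conjectured that a finite-dimensional simple module over a basic classical Lie superalgebra has non-zero superdimension exactly when it is maximally atypical. Duflo and Serganova [DS] found a geometric counterpart of this statement for every degree of atypicality.

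Let $\mathfrak g=\mathfrak{gl}(m|n)$, $G_0=GL_m\times GL_n$ and $X=\{x\in\mathfrak g_{\bar1}\mid [x,x]=0\}$. For $x\in X$ and a $\mathfrak g$-module $M$, put $DS_xM=\ker x/\operatorname{im}x$. The *associated variety* of $M$ is
$$X_M=\{x\in X\mid DS_xM\ne0\}.$$
Let $X_{\le k}\subseteq X$ be the set of matrices of rank at most $k$. The following result is proved in [DS]; see also [Se], where the Kac–Wakimoto conjecture is established for $\mathfrak{gl}$ and $\mathfrak{osp}$.

**Theorem (Duflo–Serganova).** *If $L$ is a finite-dimensional simple module of atypicality $k$, then $X_L=X_{\le k}$.*

Boe, Kujawa and Nakano [BKN] related these varieties to the growth of projective resolutions of finite-dimensional modules.

**1.2.** Coulembier and Serganova [CS] began the corresponding study for the BGG category $\mathcal O$. They showed that $M\in\mathcal O$ has finite projective dimension if and only if $X_M\subseteq\{0\}$. They also introduced the *complexity* $\operatorname{cx}M$. It is the least integer $c\ge0$ such that
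$$\beta_j(M):=\sum_\mu\dim\operatorname{Ext}^j_{\mathcal O}(M,L(\mu))=O(j^{c-1}).$$
They determined the complexity of regular Verma modules and bounded it from above for singular ones. They conjectured that it equals the atypicality for all Verma modules, and twice the atypicality for all simple modules.

More recently, Lai, Nakano and Wilbert [LNW] proved that complexity is finite for all quasireductive Lie superalgebras, and Schmidt [Sch] obtained a Kac–Wakimoto theorem for unitarizable supermodules. To our knowledge, neither the conjecture of [CS] nor the analogue of the Duflo–Serganova theorem has been established for general highest weights.

**1.3.** Let $\Delta(\lambda)$ be the Verma module of highest weight $\lambda$, let $L(\lambda)$ be its simple quotient, and let $\sharp\lambda$ be the atypicality. For $M\in\mathcal O$ the set $X_M$ need not be $G_0$-stable, so we consider
$$Y(M):=G_0\cdot X_M.$$
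Our two main results hold for all weights, including singular and non-integral ones.

**Theorem A.** *For every weight $\lambda$, we have $Y(L(\lambda))=X_{\le\sharp\lambda}$. That is, $DS_yL(\lambda)\neq0$ for some conjugate $y$ of $x\in X$ if and only if $\operatorname{rk}x\le\sharp\lambda$.*

**Theorem B.** *For every weight $\lambda$, we have*
$$\operatorname{cx}\Delta(\lambda)=\sharp\lambda,\qquad \operatorname{cx}L(\lambda)=2\,\sharp\lambda .$$

Theorem A does not extend to all simple modules; a Whittaker module gives a counterexample in Section 6.3. We do not determine which conjugates of $x$ lie in $X_{L(\lambda)}$, and we do not treat orthosymplectic superalgebras.

**1.4.** Our approach comes from Chen's determination of the annihilators of simple Whittaker modules [Ch], which builds on [BG, CC]. There a module is replaced by a Harish-Chandra $(\mathfrak g,\mathfrak g_0)$-bimodule. The annihilator is read from the left action, while twisting and completion functors operate on the right.

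We show that $Y(M)$ can also be read from the left action. Together with Coulembier's description of the primitive spectrum [Co], this shows that $Y(L)$ cannot grow when the annihilator of $L$ grows. Odd reflections then enlarge any annihilator until a finite-dimensional module over a Levi subalgebra carries all of the atypicality. The same reduction gives the lower bound for simple modules in Theorem B.

**1.5.** Section 2 fixes notation and states the results we quote. Section 3 computes $Y(M)$ from a bimodule. Sections 4 and 5 prove Theorems A and B for integral weights. Section 6 treats the remaining weights and gives two examples.

## 2. Preliminaries

We work over $\mathbb C$ and do not distinguish a module from its parity shift.

### 2.1. Weights

Write $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ for the block grading. Let $\mathfrak h\oplus\mathfrak n$ be the upper triangular Borel subalgebra, and put $\mathfrak n_0=\mathfrak n\cap\mathfrak g_0$. The subscript $0$ in $\mathcal O_0,\Delta_0,L_0,P_0$ refers to $\mathfrak g_0$, with $P_0$ denoting a projective cover.

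Give $\mathfrak h^*$ its usual orthogonal basis, with $(\epsilon_i,\epsilon_i)=1$ and $(\delta_j,\delta_j)=-1$. Put $\rho=\sum(1-i)\epsilon_i+\sum(m-j)\delta_j$. We identify $\lambda$ with its tuple of *labels*
$$(a_1,\dots,a_m\,|\,b_1,\dots,b_n),\qquad a_i=(\lambda+\rho,\epsilon_i),\quad b_j=(\lambda+\rho,\delta_j).$$
The dot action of $W=S_m\times S_n$ permutes the labels. A weight is *integral* if its labels are integers. In that case $L(\lambda)$ is finite-dimensional exactly when $a$ is strictly decreasing and $b$ is strictly increasing. Put $|\lambda|=\sum a_i$.

Suppose that a number $t$ occurs $p$ times in $a$ and $q$ times in $b$. Then $t$ is an *atypical value* of multiplicity $\min(p,q)$, and $\sharp\lambda$ is the sum of these multiplicities. The *core* of $\lambda$ is the function $t\mapsto p-q$. Two weights have the same central character exactly when they have the same core; we then call them *linked*. A weight linked to $\lambda$ is determined up to $W$ by its $\sharp\lambda$ atypical values.

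We write $J(\lambda)=\operatorname{Ann}_{U(\mathfrak g)}L(\lambda)$. An inclusion $J(\lambda)\subseteq J(\mu)$ forces $\lambda$ and $\mu$ to be linked.

The $G_0$-orbits in $X$ are classified by the ranks $(r,s)$ of the two off-diagonal blocks, where $r+s\le\min(m,n)$. By the central character argument of [DS], which applies in any dimension (see [GHSS]), we have
$$Y(L(\lambda))\subseteq X_{\le\sharp\lambda}.\tag{2.1}$$

### 2.2. Kazhdan–Lusztig theory

In Sections 2.2 and 2.3 all weights are integral. We have $\operatorname{Ext}^j_{\mathcal O}(\Delta(\nu),M)\cong H^j(\mathfrak n,M)_\nu$; see [CS]. The Euler characteristics $\chi_M(\nu)$ of these groups are the coefficients in
$$\operatorname{ch}M=\sum_\nu\chi_M(\nu)\operatorname{ch}\Delta(\nu).$$
Put $p^j(\nu,\lambda)=\dim\operatorname{Ext}^j_{\mathcal O}(\Delta(\nu),L(\lambda))$.

The weights $\eta$ of $L(\lambda)$ satisfy $|\lambda|-mn\le|\eta|\le|\lambda|$. The cochain complex $\Lambda\mathfrak n_0^*\otimes S\mathfrak g_1^*\otimes L(\lambda)$ therefore shows that
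$$p^j(\nu,\lambda)\ne0\ \Longrightarrow\ |\nu|\le|\lambda|\ \text{ and }\ \big|\,|\lambda|-|\nu|-j\,\big|\le mn+\dim\mathfrak n_0.\tag{2.2}$$

We quote three facts.

**(K1)** ([CLW, BLW, CPS]; see [CS].) There is a $\mathbb Z/2$-valued function $\ell$ on weights such that $p^j(\nu,\lambda)=0$ unless $j\equiv\ell(\lambda)-\ell(\nu)$. Moreover,
$$\dim\operatorname{Ext}^j_{\mathcal O}(L(\lambda),L(\mu))=\sum_\nu\sum_{i=0}^jp^i(\nu,\lambda)\,p^{j-i}(\nu,\mu).\tag{2.3}$$
In particular, $\chi_{L(\lambda)}(\nu)=(-1)^{\ell(\lambda)-\ell(\nu)}\sum_jp^j(\nu,\lambda)$.

**(K2)** ([Br, SZ].) Let $L(\mu)$ and $L(\nu)$ be finite-dimensional, with $\mu$ and $\nu$ linked. If all atypical values of $\nu$ are smaller than all labels of $\mu$, then $\chi_{L(\mu)}(\nu)\ne0$.

**(K3)** ([Br].) Tensoring with the natural module and with its dual gives functors $\bigoplus_{i\in\mathbb Z}F_i$ and $\bigoplus_{i\in\mathbb Z}E_i$. The module $F_i\Delta(\nu)$ has a Verma flag with one factor for each way of changing an $a$-label from $i$ to $i+1$, or a $b$-label from $i+1$ to $i$. For $E_i$ the changes are reversed.

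### 2.3. Twisting functors

Let $T_s$ be the twisting functor of a simple reflection $s\in W$.

**(T1)** ([CM, Section 5].) The functor $T_s$ and its only higher derived functor $\mathbb L_1T_s$ commute with restriction to $\mathfrak g_0$. They preserve generalized central characters of $\mathfrak g_0$. Since $\operatorname{ch}\Delta(\nu)=\operatorname{ch}\Lambda\mathfrak g_{-1}\cdot\operatorname{ch}\Delta_0(\nu)$, the character formula for twisting over $\mathfrak g_0$ gives
$$\chi_{T_sM}(\nu)-\chi_{\mathbb L_1T_sM}(\nu)=\chi_M(s\cdot\nu).$$

**(T2)** ([CM, Section 5], [Co, Section 6].) Let $L$ be simple with $T_sL\neq0$. Then $\mathbb L_1T_sL=0$, the module $T_sL$ has simple top $L$, and its radical $U_sL$ is semisimple.

**(T3)** ([Co].) The relation $J(\lambda)\subseteq J(\mu)$ is the reflexive and transitive closure of the relation "$L(\mu)$ is a subquotient of $T_sL(\lambda)$ for some $s$".

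### 2.4. Odd reflections and Levi subalgebras

Borel subalgebras containing $\mathfrak h\oplus\mathfrak n_0$ correspond to shuffles of the $\epsilon$'s with the $\delta$'s. For each shuffle, a simple module is encoded by the word of labels of its highest weight, shifted by the corresponding Weyl vector.

An odd reflection interchanges an adjacent $a$-label and $b$-label, and it leaves their values unchanged if they differ. If they are equal, both increase by one when the $b$-label moves to the left, and both decrease by one when it moves to the right [Mu, Section 3.5].

Let $\mathfrak l\oplus\mathfrak u$ be a parabolic subalgebra containing one of these Borel subalgebras. Choose $H\in\mathfrak h$ with centralizer $\mathfrak l$ and with positive integer eigenvalues on $\mathfrak u$. For simple $L\in\mathcal O$, the top $H$-eigenspace $L^{\mathfrak u}$ is the simple $\mathfrak l$-module with the same highest weight. The next lemma is standard; compare [CM, Section 4].

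**Lemma 1.** *Let $L,L'\in\mathcal O$ be simple.*

1. *If $\operatorname{Ann}_{U(\mathfrak l)}L^{\mathfrak u}\subseteq\operatorname{Ann}_{U(\mathfrak l)}L'^{\,\mathfrak u}$, then $\operatorname{Ann}L\subseteq\operatorname{Ann}L'$.*
2. *If $x\in X\cap\mathfrak l$ and $DS_xL^{\mathfrak u}\ne0$, then $DS_xL\ne0$.*
3. *Suppose that $\mathfrak l\oplus\mathfrak u\supseteq\mathfrak h\oplus\mathfrak n$ and $L=L(\mu)$. If $\nu-\mu$ lies in the root lattice of $\mathfrak l$, then $\chi_L(\nu)=\chi_{L^{\mathfrak u}}(\nu)$.*

*Proof.* Let $Q$ be an ideal of $U(\mathfrak g)$, and let $Q^H$ be its part of $H$-degree zero. The submodule $QL=QL^{\mathfrak u}$ vanishes exactly when its top component $Q^HL^{\mathfrak u}$ does. Now $Q^H$ acts on $L^{\mathfrak u}$ through the Harish-Chandra projection to $U(\mathfrak l)$, which proves (1).

Part (2) holds because $L^{\mathfrak u}$ is an $\mathfrak l$-direct summand of $L$. For (3), take the top $H$-degree in the expansion of $\operatorname{ch}L$. ∎

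## 3. Associated varieties of Harish-Chandra bimodules

### 3.1. The bimodule equivalence

Fix a coset $\Lambda\in\mathfrak h^*/\mathbb Z^{m+n}$. Let $\mathcal O^\Lambda$ and $\mathcal O_0^\Lambda$ consist of the modules with weights in $\Lambda$.

For $N\in\mathcal O_0^\Lambda$ and $M\in\mathcal O^\Lambda$, let $\mathcal L(N,M)$ be the largest subspace of $\operatorname{Hom}_{\mathbb C}(N,M)$ on which the adjoint action of $\mathfrak g_0$ integrates to $G_0$. It is a $(U(\mathfrak g),U(\mathfrak g_0))$-bimodule. We apply $DS_x$ to bimodules through the left action.

Choose $\nu\in\Lambda$ regular and dominant for $\mathfrak g_0$. Let $\mathcal B_\nu$ be the category of finitely generated bimodules with integrable adjoint action and with the right central character of $\Delta_0(\nu)$. By [BG, Theorem 5.9] and [CC, Corollary 3.2], the functor
$$\mathcal L(\Delta_0(\nu),-):\mathcal O^\Lambda\longrightarrow\mathcal B_\nu\tag{3.1}$$
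is an equivalence with inverse $-\otimes_{U(\mathfrak g_0)}\Delta_0(\nu)$.

The module $\Delta_0(\nu)$ is projective. Every projective object of $\mathcal O_0^\Lambda$ is a summand of $\Delta_0(\nu)\otimes E$ for some finite-dimensional $G_0$-module $E$ [BG, Theorem 3.3].

### 3.2. The variety of a bimodule

We need a variant of the familiar detection of acyclicity on residue fields.

**Lemma 2.** *Let $R=\mathbb C[G_0]$, and let $C$ be a complex of free $R$-modules of countable rank. Then $C$ is acyclic if and only if $C/\mathfrak mC$ is acyclic for every maximal ideal $\mathfrak m$.*

*Proof.* Suppose that $C$ is acyclic. Its modules of cycles are projective, because $R$ has finite global dimension. Hence $C$ is contractible, and so is every $C/\mathfrak mC$.

Suppose that $C$ is not acyclic. Choose an ideal $\mathfrak p$ maximal among those for which $C/\mathfrak pC$ is not acyclic. The ideal $\mathfrak p$ is prime, since otherwise $R/\mathfrak p$ has a finite filtration with quotients $R/\mathfrak q$, where $\mathfrak q\supsetneq\mathfrak p$.

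For $f\notin\mathfrak p$, the complex $C/(\mathfrak p,f)C$ is acyclic, so $f$ acts bijectively on $H(C/\mathfrak pC)$. This non-zero cohomology is therefore a vector space over the fraction field of $R/\mathfrak p$. It has at most countable dimension over $\mathbb C$, so that field is $\mathbb C$. Thus $\mathfrak p$ is maximal. ∎

**Proposition 3.** *For $M\in\mathcal O^\Lambda$ and $x\in X$, the following are equivalent:*

- (a) $x\notin Y(M)$;
- (b) $DS_x\mathcal L(\Delta_0(\nu),M)=0$;
- (c) *$DS_x\mathcal L(P,M)=0$ for every projective $P\in\mathcal O_0^\Lambda$.*

*Proof.* As a left module, $\mathcal L(\Delta_0(\nu)\otimes E,M)$ is a sum of $\dim E$ copies of $\mathcal L(\Delta_0(\nu),M)$. Hence (b) and (c) are equivalent.

View $C=\mathbb C[G_0]\otimes M$ as a space of maps $\phi:G_0\to M$. For $\xi\in\mathfrak g_0$, define
$$(\xi\phi)(g)=\xi\,\phi(g)+\tfrac{d}{dt}\Big|_{t=0}\phi(ge^{t\xi}),\qquad(\mathbf x\phi)(g)=(\operatorname{Ad}(g^{-1})x)\,\phi(g).$$
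The operator $\mathbf x$ is $\mathbb C[G_0]$-linear, has square zero, and commutes with this action of $\mathfrak g_0$. The fibre of $(C,\mathbf x)$ at $g$ is $M$ with differential $\operatorname{Ad}(g^{-1})x$. By Lemma 2, condition (a) holds exactly when $D=\ker\mathbf x/\operatorname{im}\mathbf x$ is zero.

For $f\in\mathcal L(P,M)$, put $\Phi_f(v)(g)=(g^{-1}\cdot f)(v)$, using the adjoint action of $G_0$ on $f$. By the Peter–Weyl decomposition of $\mathbb C[G_0]$, the map $f\mapsto\Phi_f$ is an isomorphism
$$\mathcal L(P,M)\cong\operatorname{Hom}_{\mathfrak g_0}(P,C).$$
It satisfies $\Phi_{xf}=\mathbf x\circ\Phi_f$.

The $\mathfrak g_0$-module $C$ and its subquotients are unions of objects of $\mathcal O_0^\Lambda$, and $\operatorname{Hom}_{\mathfrak g_0}(P,-)$ is exact on such modules. Therefore
$$DS_x\mathcal L(P,M)\cong\operatorname{Hom}_{\mathfrak g_0}(P,D).$$
The right side vanishes for all projective $P$ exactly when $D=0$. ∎

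### 3.3. Completion functors

Now take $\Lambda=\mathbb Z^{m+n}$, and let $\nu$ be the zero weight. The completion functor is
$$G_s=\mathcal L(\Delta_0(s\cdot0),-)\otimes_{U(\mathfrak g_0)}\Delta_0(0).$$
It is right adjoint to $T_s$ [CC, Theorem 4.5]. So is the conjugate of $T_s$ by the simple-preserving duality of $\mathcal O$ [Co, Theorem 5.5]. Thus, if $L$ is simple and $T_sL\ne0$, then (T2) gives an exact sequence
$$0\to L\to G_sL\to U_sL\to0.\tag{3.2}$$

**Corollary 4.** *In this situation, $Y(U_sL)\subseteq Y(L)$.*

*Proof.* Let $x\notin Y(L)$. The exact sequence $0\to\Delta_0(0)\to P_0(s\cdot0)\to\Delta_0(s\cdot0)\to0$ gives
$$0\to\mathcal L(\Delta_0(s\cdot0),L)\to\mathcal L(P_0(s\cdot0),L)\to\mathcal L(\Delta_0(0),L).$$
By Proposition 3, $DS_x$ kills the last two bimodules. The last one is simple, so the last map is zero or surjective. In either case $DS_x$ kills its kernel.

By (3.1), this kernel is $\mathcal L(\Delta_0(0),G_sL)$. Proposition 3 now gives $x\notin Y(G_sL)$. Applying the long exact sequence of $DS_y$ to (3.2), for each conjugate $y$ of $x$, we obtain $x\notin Y(U_sL)$. ∎

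## 4. Inclusions of annihilator ideals

All weights in Sections 4 and 5 are integral.

### 4.1. Monotonicity

**Theorem 5.** *Suppose that $J(\lambda)\subseteq J(\mu)$. Then:*

1. *$Y(L(\mu))\subseteq Y(L(\lambda))$.*
2. *If $\chi_{L(\mu)}(\nu)\ne0$, then $\chi_{L(\lambda)}(w\cdot\nu)\ne0$ for some $w\in W$.*

*Proof.* By (T2) and (T3), we may assume that $L(\mu)$ is a direct summand of $U_sL(\lambda)$. Then (1) follows from Corollary 4.

Since $T_sL(\lambda)$ has simple top, every simple summand $L(\mu')$ of $U_sL(\lambda)$ has a non-trivial extension with $L(\lambda)$. By (K1), $\ell(\mu')\equiv\ell(\lambda)+1$. For fixed $\nu$, the non-zero numbers $\chi_{L(\mu')}(\nu)$ therefore all have the same sign. By (T1) and (T2), their sum, counted with multiplicities, is
$$\chi_{U_sL(\lambda)}(\nu)=\chi_{L(\lambda)}(s\cdot\nu)-\chi_{L(\lambda)}(\nu).$$
This proves (2). ∎

### 4.2. Reduction to a finite-dimensional module

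Odd reflections were used to produce inclusions of primitive ideals in [CM, CMu]. We use them to separate repeated atypical values.

**Proposition 6.** *For every $\lambda$ there is a weight $\mu$ with $J(\lambda)\subseteq J(\mu)$ and with the following property. For a parabolic subalgebra containing $\mathfrak h\oplus\mathfrak n$, whose Levi subalgebra is the sum of some $\mathfrak{gl}(m'|n')$ and an abelian even subalgebra, the module $L(\mu)^{\mathfrak u}$ is finite-dimensional of atypicality $\sharp\lambda$.*

*Proof.* For $a\in\mathbb Z^m$, let $A_r$ be the set of integers occurring at least $r$ times in $a$, written as a decreasing word. The words $A_1A_2\cdots$ and $\cdots A_2A_1$ have the same insertion tableau as the weakly decreasing rearrangement of $a$. Its columns are $A_1,A_2,\dots$.

By Joseph's classification [Jo] (see [Ja, Kapitel 5]), both words give the maximal ideal of $U(\mathfrak{gl}_m)$ with the central character of $a$. This ideal contains every primitive ideal with that central character.

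Call a shuffle *compact* if the $\epsilon$'s are consecutive. For a compact shuffle, Lemma 1(1) lets us replace $a$ by either of these two words, and the new annihilator contains the old one. We combine this with odd reflections in two ways.

*Left step.* Replace $a$ by $\cdots A_2A_1$, and move the $b$-label $t$ immediately to its right across it. If $t\notin A_1$, no value changes. Otherwise, let $t'$ be the least integer greater than $t$ that is not in $A_1$. The letters $t,\dots,t'-1$ of $A_1$ become $t+1,\dots,t'$. The moving label becomes $t'$, and it crosses $A_2,A_3,\dots$ without further change. Thus the multiset $a$ loses one copy of $t$ and gains the new value $t'$.

*Right step.* Replace $a$ by $A_1A_2\cdots$, and move the $b$-label $t$ immediately to its left across it. The effect is the same, except that $t'$ is now the greatest integer less than $t$ that is not in $A_1$.

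Let $d$ be the number of distinct $a$-labels. Neither step decreases $d$, and a step increases $d$ if $t$ is repeated in $a$.

Among all compact shuffles and all integral simple modules whose annihilator contains $J(\lambda)$, choose a pair maximizing $d$. After right steps we may assume that the shuffle is the standard one, with word $(a|b)$. Now perform $n$ left steps. By maximality, none of them removes a repeated $a$-label, so the set of repeated $a$-labels stays the same throughout. Hence no $b_j$ is repeated in the original $a$.

Let $B_r$ be the set of integers occurring at least $r$ times in $b$, written increasingly. We have shown that $|A_1\cap B_1|$ is the atypicality of $(a|b)$, which equals $\sharp\lambda$. Apply Lemma 1(1) to both factors of $\mathfrak g_0$, and put
$$\mu=(\cdots A_2A_1\,|\,B_1B_2\cdots).$$
Then $J(\lambda)\subseteq J(\mu)$. The subalgebra $\mathfrak{gl}(m'|n')$ on the positions of $A_1$ and $B_1$ has the required property. ∎

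### 4.3. Proof of Theorem A for integral weights

Let $k=\sharp\lambda$, and choose $\mu$ as in Proposition 6. By the Duflo–Serganova theorem, the associated variety of $L(\mu)^{\mathfrak u}$ contains all self-commuting odd elements of $\mathfrak{gl}(m'|n')$ of rank at most $k$. These meet every $G_0$-orbit in $X_{\le k}$.

Lemma 1(2) and Theorem 5(1) now give
$$X_{\le k}\subseteq Y(L(\mu))\subseteq Y(L(\lambda)).$$
The opposite inclusion is (2.1). ∎

## 5. Complexity of Verma modules and simple modules

A typical block is equivalent, through Kac induction, to a block of $\mathcal O_0$. The integral blocks of $\mathcal O_0$ have finite global dimension and fall into finitely many equivalence classes. Hence Theorem B holds when $\sharp\lambda=0$. Moreover, $\beta_j(\Delta(\lambda))$ is then bounded uniformly in $\lambda$, and it vanishes for $j$ beyond a uniform bound.

From now on, $k=\sharp\lambda\ge1$.

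### 5.1. Kostant cohomology

**Proposition 7.** *Put $h_j=\sum_\nu p^j(\nu,\lambda)=\dim H^j(\mathfrak n,L(\lambda))$. There are $C,\varepsilon>0$ such that*
$$h_j\le C(j+1)^{k-1}\ \text{ for all }j,\qquad\sum_{j\le N}h_j\ge\varepsilon N^k\ \text{ for large }N.$$

*Proof.* Choose $\mu$ as in Proposition 6. Pick $k$ of the $N$ consecutive integers just below the least label of $\mu$. In the $\mathfrak{gl}(m'|n')$-part of $\mu$, replace the atypical values by these integers and reorder dominantly. Call the result $\nu$.

By (K2) and Lemma 1(3), $\chi_{L(\mu)}(\nu)\ne0$. By Theorem 5(2), the support of $\chi_{L(\lambda)}$ meets $W\cdot\nu$. We obtain $\binom Nk$ distinct orbits, each with $|\lambda|-|\nu|\le kN+O(1)$. The lower bound follows from (2.2).

For the upper bound we use the action of $\mathfrak{sl}_\infty$ on characters, as in [HPS]. Write $L=L(\lambda)$. Tensor products of $L$ with finite-dimensional modules have finite length. So there are integers $t_0<t_1$ such that $E_iL=F_iL=0$ for $i<t_0$ and for $i\ge t_1$. We may assume that the core of $\lambda$ is supported strictly between $t_0$ and $t_1$.

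By (K3), the functors $E_i$ and $F_i$ define an action of $\mathfrak{sl}_2$ on formal sums of Verma characters. This representation is a product of finite-dimensional ones. Its Weyl group element interchanges the label values $i$ and $i+1$, up to sign, and fixes every vector killed by $E_i$ and $F_i$. Hence $|\chi_L|$ is invariant under finite permutations of the values $\le t_0$, and under finite permutations of the values $\ge t_1$.

No weight in the support of $\chi_L$ has a label $\ge t_1$. Indeed, such a label would be an atypical value, and exchanging it with a large unused value would contradict $|\nu|\le|\lambda|$. The support therefore consists of finitely many orbits under permutations of the values $\le t_0$. In particular, $|\chi_L|$ is bounded.

By (K1), $p^j(\nu,\lambda)\le|\chi_L(\nu)|$. By (2.2), the weights contributing to $h_j$ have $k$ atypical values, all less than $t_1$, with sum $-j+O(1)$. There are $O((j+1)^{k-1})$ such weights. ∎

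### 5.2. A lower bound for Verma modules

In Sections 5.2 and 5.3, all constants depend only on $m$ and $n$. This uniformity is needed in Section 5.4.

**Proposition 8.** *There are $\varepsilon,N_0>0$ such that $\sum_{j\le N}\beta_j(\Delta(\lambda))\ge\varepsilon N^k$ for all $N\ge N_0$.*

*Proof.* Choose $w\in W$ such that the labels of $\kappa=w\cdot\lambda$ satisfy $a_r=b_r$ for $r\le k$. Put $\gamma_r=\epsilon_r-\delta_r$. For $u\in\{0,\dots,N\}^k$, put $\kappa_u=\kappa+\sum u_r\gamma_r$.

Take a shuffle beginning with $\epsilon_1\delta_1\cdots\epsilon_k\delta_k$, and the Levi subalgebra $\mathfrak{gl}(1|1)^k+\mathfrak h$. The labels of $\kappa_u$ define a one-dimensional module over this Levi subalgebra. Let $M_u$ be the parabolically induced module. The character of a Verma module depends only on its labels and not on the shuffle, so
$$\operatorname{ch}M_u=\frac{\operatorname{ch}\Delta(\kappa_u)}{\prod_r(1+e^{-\gamma_r})}=\operatorname{ch}\Delta_0(\kappa_u)\prod_\gamma(1+e^{-\gamma}).$$
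Here $\gamma$ runs over the roots of $\mathfrak g_1$ other than the $\gamma_r$.

The first expression gives $\chi_{M_u}(\kappa)=\pm1$. The second shows that the highest weight of every $\mathfrak g_0$-composition factor of $M_u$ is *near* $\kappa_u$. By this we mean that, after a permutation in $W$, corresponding labels differ by at most $m+n$.

By repeated use of (T1), the function $\nu\mapsto\chi_{M_u}(w\cdot\nu)$ is an integer combination of functions $\chi_{L(\mu)}$ with $\mu$ near $\kappa_u$. Hence $\chi_{L(\mu_u)}(\lambda)\ne0$ for some $\mu_u$ near $\kappa_u$.

A given weight is near $\kappa_u$ for only boundedly many $u$. So the number of distinct weights $\mu_u$ is at least a constant multiple of $N^k$. By (2.2), each of them contributes to $\beta_j(\Delta(\lambda))$ for some $j\le kN+O(1)$. ∎

### 5.3. An upper bound for Verma modules

The inequality $\operatorname{cx}\Delta(\lambda)\le k$ is due to [CS]. We include a proof in the uniform form that we need.

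The number $\beta_j(M)$ counts the indecomposable summands in the $j$-th term of a minimal projective resolution of $M$. The projective cover of $L(\mu)$ is a summand of $U(\mathfrak g)\otimes_{U(\mathfrak g_0)}P_0(\mu)$, so its Verma flag has bounded length. By (K3), there is therefore a constant $C$ with
$$\beta_j(E_iM),\ \beta_j(F_iM)\le C\beta_j(M).\tag{5.1}$$

**Lemma 9.** *Let $t$ be the largest atypical value of $\lambda$. There is an exact sequence*
$$0\to K\to T\to\Delta(\lambda)^{\oplus r}\to0,\qquad r\ge1,$$
*with the following properties.*

1. *$T$ is obtained from a Verma module of atypicality $k-1$ by applying at most $m+n+1$ functors $E_i,F_i$.*
2. *$K$ has a Verma flag of bounded length. Each weight in this flag is linked to $\lambda$ and has exactly one atypical value greater than $t$, counted with multiplicity.*
3. *The flag has length one if $t$ has multiplicity one and the core vanishes at $t$ and $t+1$.*

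*Proof.* First assume that $t+1$ is not a label of $\lambda$.

If the core is non-negative at $t$, obtain $\lambda'$ by changing one $b$-label from $t$ to $t+1$, and put $T=F_t\Delta(\lambda')$. Otherwise, obtain $\lambda'$ by changing one $a$-label from $t$ to $t+1$, and put $T=E_t\Delta(\lambda')$. In both cases $\sharp\lambda'=k-1$.

By (K3), the flag of $T$ contains $\Delta(\lambda)$ once. Its other weights arise from $\lambda$ by raising one $a$-label and one $b$-label from $t$ to $t+1$. These weights are higher than $\lambda$, so their Verma modules form a submodule $K$. Properties (1)–(3) follow.

Now assume that $t+1$ is a label. Obtain $\lambda^+$ by adding one to every label greater than $t$. Each such value occurs only in $a$ or only in $b$. Lower these labels again, one at a time and starting with the smallest value, using $E_i$ for $a$-labels and $F_i$ for $b$-labels. This defines a composite $\Theta$ of at most $m+n$ functors, all with $i>t$.

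By (K3), every Verma factor of $\Theta\Delta(\lambda^+)$ is $\Delta(\lambda)$. Verma modules have no self-extensions, so $\Theta\Delta(\lambda^+)\cong\Delta(\lambda)^{\oplus r}$ with $r\geq1$.

Apply $\Theta$ to the sequence already constructed for $\lambda^+$. The functor $\Theta$ preserves the number of labels greater than $t$. Thus every weight in the flag of the new kernel has two more such labels than $\lambda$. It also has the same core as $\lambda$, which proves (2). Property (1) is clear, and the hypothesis of (3) does not hold in this case. ∎

**Proposition 10.** *There is a constant $C$ such that $\beta_j(\Delta(\lambda))\le C(j+1)^{k-1}$ for all $j\geq0$.*

*Proof.* We use induction on $k$. Let $B(j)$ be the supremum of $\beta_j(\Delta(\lambda'))$ over weights of atypicality $k-1$. By induction, or by the typical case when $k=1$, we have
$$\sum_{i\le j}B(i)=O((j+1)^{k-1}).$$
Lemma 9 and (5.1) give
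$$\beta_j(\Delta(\lambda))\le C'B(j)+\sum_\nu\beta_{j-1}(\Delta(\nu)),\tag{5.2}$$
where $\nu$ runs over the flag of $K$, and $\beta_{-1}=0$.

Iterating (5.2) produces a tree of weights with root $\lambda$. Along each path the largest atypical value $t$ strictly increases, and it has multiplicity one except possibly at the root. Away from the root, a vertex can thus branch only if $t$ or $t+1$ lies in the support of the core.

Hence each path contains at most $2(m+n)+1$ branching vertices, each with boundedly many children. The number of vertices at any given depth is therefore bounded. We conclude that $\beta_j(\Delta(\lambda))\le C''\sum_{i\le j}B(i)$. ∎

### 5.4. Proof of Theorem B for integral weights

Propositions 8 and 10 give $\operatorname{cx}\Delta(\lambda)=k$. Summing (2.3) over $\mu$, we obtain
$$\beta_j(L(\lambda))=\sum_{i=0}^j\sum_\nu p^i(\nu,\lambda)\,\beta_{j-i}(\Delta(\nu)).$$
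All weights $\nu$ that contribute have atypicality $k$. By Propositions 7 and 10,
$$\beta_j(L(\lambda))\le C\sum_{i=0}^j(i+1)^{k-1}(j-i+1)^{k-1}\le C(j+1)^{2k-1}.$$
By Propositions 7 and 8, for large $N$ we have
$$\sum_{j\le2N}\beta_j(L(\lambda))\ge\sum_\nu\Big(\sum_{i\le N}p^i(\nu,\lambda)\Big)\Big(\sum_{i\le N}\beta_i(\Delta(\nu))\Big)\ge\varepsilon N^{2k}.$$
Hence $\operatorname{cx}L(\lambda)=2k$. ∎

## 6. Non-integral weights and examples

### 6.1. Proofs of Theorems A and B in general

Let $\lambda$ be arbitrary. For $z\in\mathbb C/\mathbb Z$, let $\lambda^z$ be the subword of labels in the class $z$. Up to a power of the supertrace character, it is an integral weight of some $\mathfrak{gl}(m_z|n_z)$. We have $\sharp\lambda=\sum_z\sharp\lambda^z$.

*Theorem A.* Suppose that the simple reflection $s$ interchanges two labels in different classes. Choose $\nu\in\lambda+\mathbb Z^{m+n}$ regular and dominant. Then $s\cdot\nu$ is also regular and dominant, and $\mathcal B_\nu=\mathcal B_{s\cdot\nu}$. By (3.1), there is a weight $\lambda'$ with
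$$\mathcal L(\Delta_0(\nu),L(\lambda))\cong\mathcal L(\Delta_0(s\cdot\nu),L(\lambda')).$$
Taking left $\mathfrak g_1$-invariants gives the same isomorphism with $L_0$ in place of $L$. The classification of simple Harish-Chandra bimodules of $\mathfrak g_0$ [Du] then gives $\lambda'=s\cdot\lambda$. By Proposition 3, $Y(L(\lambda))=Y(L(s\cdot\lambda))$.

Using such reflections, we sort $a$ and $b$ by classes, in the same order. Odd reflections between different classes do not change labels. So there is a parabolic subalgebra with Levi subalgebra $\bigoplus_z\mathfrak{gl}(m_z|n_z)$ for which $L(\lambda)^{\mathfrak u}$ is the outer tensor product of the modules $L(\lambda^z)$, up to a one-dimensional twist.

Given $r+s\le\sharp\lambda$, write $(r,s)=\sum_z(r_z,s_z)$ with $r_z+s_z\le\sharp\lambda^z$. By Section 4.3, there are elements $x_z\in X_{L(\lambda^z)}$ with ranks $(r_z,s_z)$. By the Künneth formula and Lemma 1(2), their sum lies in $X_{L(\lambda)}$. Together with (2.1), this proves Theorem A. ∎

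*Theorem B.* By [CMW], the block of $\lambda$ is equivalent to an integral block of $\bigoplus_z\mathfrak{gl}(m_z|n_z)$. The equivalence takes $\Delta(\lambda)$ and $L(\lambda)$ to the outer tensor products of the modules $\Delta(\lambda^z)$ and $L(\lambda^z)$, respectively, up to a one-dimensional twist.

The sequence $\beta_j$ of an outer tensor product is the convolution of the sequences of its factors. Under convolution, the exponents in the estimates of Section 5 add: this holds for the pointwise upper bounds, counted as complexities, and for the lower bounds on partial sums. This proves Theorem B. ∎

### 6.2. A singular weight of $\mathfrak{gl}(2|2)$

Let $\lambda=(0,0|0,0)$, which has atypicality two. A left step gives the word $(1|0,1|0)$ for the shuffle $\delta\epsilon\epsilon\delta$. The following right step first replaces $(0,1)$ by $(1,0)$, and then ends at $(0,-1|-1,0)$. These are the labels of the trivial module.

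Thus $J(\lambda)$ lies in the augmentation ideal, and Theorem 5 gives $Y(L(\lambda))=X$. By Theorem B, the complexities of $\Delta(\lambda)$ and $L(\lambda)$ are $2$ and $4$.

### 6.3. A Whittaker module

Let $\mathfrak g=\mathfrak{gl}(2|2)$ and $\lambda=(0,1|0,1)$. Let $\zeta$ be a character of $\mathfrak n_0$ which is non-zero on the root vector $e$ of the first copy of $\mathfrak{gl}_2$ and zero on that of the second. By [Ch, Theorem B], the simple Whittaker module $S$ attached to $(\lambda,\zeta)$ has annihilator $J(\lambda)$. The element $e-\zeta(e)$ acts locally nilpotently on $S$, and the second copy of $\mathfrak{gl}_2$ acts locally finitely.

Take $x\in\mathfrak g_1$ with invertible block $B$, and let $y\in\mathfrak g_{-1}$ have block $B^{-1}e$. Then
$$[x,y]=(e,\,B^{-1}eB)\in\mathfrak g_0.$$
This element acts on $S$ with the single generalized eigenvalue $\zeta(e)\ne0$. It acts by zero on $DS_xS$, so $DS_xS=0$.

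Hence $Y(S)$ misses the orbit with ranks $(2,0)$, whereas $Y(L(\lambda))=X$ by Theorem A. Outside the category $\mathcal O$, the set $Y(S)$ is therefore not determined by the annihilator of $S$.
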